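\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,microtype,hyperref}
\usepackage[nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Only polynomially many cylinders mutually touch]{Only polynomially many cylinders mutually touch:\\ a determinantal approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52C17, 52C35, 14N05}

\begin{abstract}
Littlewood's problem in dimension $n$ asks for the largest number $\Ch(n)$ of congruent infinite cylinders in $\R^n$ that touch pairwise.
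It was recently shown that $\Ch(3)=7$, but the best general upper bound, due to Solymosi and Zahl, is exponential in $n$.
We prove that $\Ch(n)=O(n^6)$, and that $O(n^8)$ is an upper bound when the radii are arbitrary.
The proof uses linear algebra and B\'ezout's theorem, and needs no computer.
We also raise the lower bound from $2n-2$ to $3n-9$.
\end{abstract}

\maketitle

\section{Introduction}

Littlewood \cite{Littlewood} asked whether seven congruent infinite cylinders in $\R^3$ can touch pairwise.
Replacing each cylinder by its axis gives a problem that makes sense in every dimension.
Following Dillon, Koizumi, and Luo \cite{DKL}, we write $\Ch(n)$ for the \emph{champagne glass number}: the largest size of a family of lines in $\R^n$ whose pairwise distances all equal $1$.

In dimension three, Boz\'oki, Lee, and R\'onyai \cite{BLR} found seven such lines.
The upper bound was lowered from $24$ \cite{Bezdek} to $18$ \cite{Koizumi}, then to $10$ \cite{DKL} and to $9$ \cite{Hoefer}.
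A computer-assisted proof that $\Ch(3)=7$ has now been given by Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS}.
Much less is known in higher dimensions.
The paper \cite{DKL} shows that $\Ch(n)\ge 2n-2$ and leaves open whether $\Ch(n)$ is finite.
Solymosi and Zahl \cite{SZ} proved that $\Ch(n)\le 4n\cdot 7^{2n-3}$, and obtained the bound $20(n+1)7^{2n-2}$ for cylinders of arbitrary radii.
To our knowledge, these are the best general bounds so far.

We replace the exponential bound by a polynomial one, which is smaller for every $n\ge 6$:

\begin{theorem}\label{main}
For every $n\ge 3$, we have $\Ch(n)\le 3500\,(n+1)^6$.
\end{theorem}

The argument of \cite{SZ} counts components of a variety in the $(2n-2)$-dimensional space of lines, and this is why its result is exponential.
We show that the lines of an equidistant family depend on at most \emph{four} parameters, through maps of polynomial degree.

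Fix lines $L_1,\dots,L_N$ in $\R^n$ at pairwise distance $1$.
Write $L_i=p_i+\R u_i$, where $\|u_i\|=1$ and $p_i\perp u_i$.
The \emph{Pl\"ucker vector} of $L_i$ is
\[
w_i=(u_i,m_i)\in W:=\R^n\oplus\textstyle\bigwedge^2\R^n,\qquad m_i=p_i\wedge u_i .
\]
It defines a point $[w_i]$ of the complex projective space $\PP(W_\C)$.
Put $D=\binom{n+1}{2}$.
Our first ingredient says that a small variety holds few of these points.

\begin{theorem}\label{count}
An irreducible subvariety of $\PP(W_\C)$ of dimension $k$ and degree $d$ contains at most $2^kd$ of the points $[w_i]$.
\end{theorem}

The second ingredient, which is the main new step, covers the points by small varieties.

\begin{theorem}\label{cover}
All but at most $D^2+n^2$ of the points $[w_i]$ lie on the union of
\begin{itemize}
\item irreducible varieties of dimension at most $1$ whose degrees add up to at most $2D^3$, and
\item one irreducible variety of dimension at most $4$ and degree at most $864\,n^2D^2$.
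\end{itemize}
\end{theorem}

Together, these two statements give \Cref{main}.

\begin{proof}[Proof of \Cref{main}]
Applying \Cref{count} to each variety in \Cref{cover}, we get
\[
N\le D^2+n^2+4D^3+13824\,n^2D^2 .
\]
Since $D\le (n+1)^2/2$, the right-hand side is at most $3500\,(n+1)^6$.
\end{proof}

The method also handles unequal radii. A separate construction improves the lower bound for all $n\ge 8$.

\begin{theorem}\label{radii}
There is an absolute constant $C$ such that every family of pairwise touching cylinders of arbitrary positive radii in $\R^n$ has at most $Cn^8$ members.
\end{theorem}

\begin{theorem}\label{lower}
For every $n\ge 3$, we have $\Ch(n)\ge 3n-9$.
\end{theorem}

We build on several earlier ideas.
Signature arguments in Pl\"ucker coordinates appear in \cite{Koizumi,DKL}.
H\"ofer \cite{Hoefer} observed in dimension three that the tensors $w_i\otimes w_i$ span a totally isotropic subspace; the form $\mathcal F$ below is the $n$-dimensional version of his.
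Li \cite{Li} used linear sections like our variety $V$ to study equidistant affine subspaces.
\Cref{count} is a complex-algebraic counterpart of the argument in \cite{SZ} that direction is constant on connected components.
The proof of \Cref{cover} sets up a multiparameter eigenvalue problem and applies the Gauss map of classical projective duality to its determinant.

\Cref{count,cover} are proved in \Cref{sec:count,sec:cover}, and \Cref{radii,lower} in Appendices~\ref{app:radii} and~\ref{app:lower}.

\section{Proof of \texorpdfstring{\Cref{count}}{Theorem 2}}\label{sec:count}

Inner products and linear maps are extended complex-(bi)linearly, and $\xi^2$ stands for $\langle\xi,\xi\rangle$.
We use three standard facts about irreducible complex projective varieties; see \cite[Lecture 18]{Harris} and \cite{Heintz}.
Let $X$ and $X'$ have dimensions $k$ and $k'$.
\begin{enumerate}
\item[(G1)] If $k\ge1$ and a quadric does not contain $X$, then it cuts $X$ in components of dimension $k-1$ and total degree at most $2\deg X$.
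\item[(G2)] $X$ contains at most $\deg X+k$ linearly independent points.
\item[(G3)] Consider a rational map on $X\times X'$ given by forms of bidegree at most $(a,a')$, where $a,a'\ge1$. The closure of its image is irreducible, has dimension at most $k+k'$, and has degree at most $\binom{k+k'}{k}a^k(a')^{k'}\deg X\deg X'$.
\end{enumerate}
The number in (G3) is the degree of the Segre--Veronese embedding of $X\times X'$, and linear projection does not increase degree. We allow $X'$ to be a point.

For $w=(u,m)$ and $w'=(u',m')$ in $W_\C$, define
\[
F(w,w')=(m\wedge u'+m'\wedge u)^2-(u\wedge u')^2 .
\]
We have $m_i\wedge u_j+m_j\wedge u_i=(p_i-p_j)\wedge u_i\wedge u_j$, and the norm of this trivector is $\dist(L_i,L_j)\,\|u_i\wedge u_j\|$. Therefore
\begin{equation}\label{eq:F}
F(w_i,w_j)=0\qquad\text{for all $i,j$, including $i=j$.}
\end{equation}
Since $F$ is quadratic in each argument, there is a bilinear form $\mathcal F$ on $\Sym^2W$ with $\mathcal F(w\otimes w,w'\otimes w')=F(w,w')$.
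Let $U$ be the real span of the tensors $w_i\otimes w_i$.
By \eqref{eq:F}, the form $\mathcal F$ vanishes on $U_\C\times U_\C$. Put
\[
V=\{[w]\in\PP(W_\C): w\otimes w\in U_\C\}.
\]
This is an intersection of real quadrics, and it contains every $[w_i]$.

\begin{lemma}\label{lem:parallel}
If an irreducible variety $X\subseteq V$ contains $[w_i]$ and $[w_j]$, then $L_i$ and $L_j$ are parallel.
\end{lemma}

\begin{proof}
Let $[w]\in V$ with $w=(u,m)$. Then $[\bar w]\in V$, so $F(w,\bar w)=0$.
The trivector $m\wedge\bar u+\bar m\wedge u$ is real and the bivector $u\wedge\bar u$ is purely imaginary. Hence
\[
0=F(w,\bar w)=\|m\wedge\bar u+\bar m\wedge u\|^2+\|u\wedge\bar u\|^2 .
\]
In particular, $u$ is a multiple of a real vector.

Choose a coordinate of $u$ that is nonzero at $w_i$, and divide the other coordinates of $u$ by it.
The quotients are rational functions on $X$ that take only real values.
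A nonconstant rational function on $X$ omits only finitely many complex values, so the quotients are constant.
Thus $u$ is a multiple of $u_i$ at every point of $X$.
\end{proof}

If some of the lines are parallel to a unit vector $u$, then their points $p_i$ form a regular simplex in $u^\perp$.
There are therefore at most $n$ of them, and their Pl\"ucker vectors $\pm(u,p_i\wedge u)$ are linearly independent.

\begin{proof}[Proof of \Cref{count}]
Call the variety $X$, and use induction on $k$.
If $X\subseteq V$, then the points $[w_i]$ on $X$ are linearly independent, by \Cref{lem:parallel} and the preceding remark.
By (G2) there are at most $d+k\le 2^kd$ of them.

Otherwise some quadric contains $V$ but not $X$.
If $k=0$, then $X$ contains no $[w_i]$.
If $k\ge1$, then (G1) and the induction hypothesis give the bound $2^{k-1}\cdot 2d$.
\end{proof}

\section{Proof of \texorpdfstring{\Cref{cover}}{Theorem 3}}\label{sec:cover}

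Let $\mathcal S$ be the $D$-dimensional space of real symmetric $n\times n$ matrices, and put $Z_i=u_iu_i^T\in\mathcal S$.
We begin with an identity which shows that $m_i\otimes u_i$ depends \emph{linearly} on the pair $(Z_i,p_i)$.

\begin{lemma}\label{lem:identity}
If $c_1,\dots,c_N\in\R$ satisfy $\sum_i c_iZ_i=0$, then
\[
\Big\|\sum_i c_i\,m_i\otimes u_i\Big\|^2=\Big\|\sum_i c_ip_i\Big\|^2 .
\]
\end{lemma}

\begin{proof}
Put $E_{ij}=\langle p_i\wedge u_i\wedge u_j,\ p_j\wedge u_i\wedge u_j\rangle$. Then
\[
F(w_i,w_j)=\|p_i\wedge u_i\wedge u_j\|^2+\|p_j\wedge u_i\wedge u_j\|^2-\|u_i\wedge u_j\|^2-2E_{ij}.
\]
For fixed $i$, the first and third terms are linear functions of $Z_j$.
For fixed $j$, the second is a linear function of $Z_i$.
Multiplying by $c_ic_j$ and summing, we deduce from \eqref{eq:F} that $\sum_{i,j}c_ic_jE_{ij}=0$.
With $\theta=\langle u_i,u_j\rangle$, we have
\begin{align*}
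E_{ij}&=\det\begin{pmatrix}
\langle p_i,p_j\rangle&0&\langle p_i,u_j\rangle\\
\langle u_i,p_j\rangle&1&\theta\\
0&\theta&1
\end{pmatrix}\\
&=\langle p_i,p_j\rangle-\theta\big(\theta\langle p_i,p_j\rangle-\langle p_i,u_j\rangle\langle u_i,p_j\rangle\big)\\
&=\langle p_i,p_j\rangle-\langle m_i\otimes u_i,\,m_j\otimes u_j\rangle .
\end{align*}
The lemma follows.
\end{proof}

Let bivectors act on vectors by $(p\wedge u)e=\langle u,e\rangle p-\langle p,e\rangle u$.
For a vector $e$ and an $n\times n$ matrix $G$, not necessarily symmetric, define linear maps on $\bigwedge^2\R^n\otimes\R^n$ by
\[
\pi_e(m\otimes u)=\tfrac12\big((me)u^T+u(me)^T\big),\qquad \kappa_G(m\otimes u)=m(Gu).
\]
If $u$ is a unit vector and $p\perp u$, then $\kappa_I((p\wedge u)\otimes u)=p$.
In particular, $\kappa_I$ is onto $\R^n$.

\begin{lemma}\label{lem:T}
There is a linear map $T\colon\mathcal S\oplus\R^n\to\bigwedge^2\R^n\otimes\R^n$ such that $T(Z_i,p_i)=m_i\otimes u_i$ for every $i$, and $\kappa_I(T(Z,p))=p$ for every $(Z,p)$.
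\end{lemma}

\begin{proof}
By \Cref{lem:identity}, the first requirement defines $T$ consistently on the span of the pairs $(Z_i,p_i)$. The second requirement holds on that span.
On a complementary subspace, define $T(Z,p)$ by applying a linear right inverse of $\kappa_I$ to $p$.
\end{proof}

We now turn this into an eigenvalue problem. For $h=(e,\tau)\in\C^n\oplus\C$, put
\[
H_i=\{h:\langle e,u_i\rangle=0,\ \langle e,p_i\rangle=\tau\}.
\]
These are the equations $\langle e,\cdot\rangle=\tau$ that hold along $L_i$.
Let $Q=(G,b)$ range over the $(n+1)\times n$ complex matrices, written so that $Qu=(Gu,\langle b,u\rangle)$, and put
\[
\Lambda_i=\{Q:Qu_i\in H_i\}.
\]
Both $H_i$ and $\Lambda_i$ are linear subspaces of codimension $2$.
Define an endomorphism $M(h,Q)$ of $\mathcal S_\C\oplus\C^n$ by
\[
M(h,Q)(Z,p)=\Big(\pi_e\big(T(Z,p)\big)+\tau Z,\ \ \kappa_G\big(T(Z,p)\big)+Zb\Big),
\]
and let $\Psi(h,Q)=\det M(h,Q)$.
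Finally, put $h^\circ=(0,1)$ and $Q^\circ=(I,0)$.

\begin{lemma}\label{lem:Psi}
The polynomial $\Psi$ is real and bihomogeneous of bidegree $(D,n)$, and $\Psi(h^\circ,Q^\circ)=1$.
If $h\in H_i$ and $Q\in\Lambda_i$, then $M(h,Q)(Z_i,p_i)=0$, so $\Psi(h,Q)=0$.
\end{lemma}

\begin{proof}
The first $D$ rows of $M$ are linear in $h$, and the last $n$ rows are linear in $Q$.
By \Cref{lem:T}, $M(h^\circ,Q^\circ)$ is the identity.

If $h\in H_i$, then $m_ie=-\tau u_i$, so $\pi_e(m_i\otimes u_i)=-\tau Z_i$.
If $Q\in\Lambda_i$, the same formula applied to $Qu_i$ gives $m_i(Gu_i)=-\langle b,u_i\rangle u_i=-Z_ib$.
\end{proof}

Put $\Psi_0(h)=\Psi(h,Q^\circ)$.
We say that $L_i$ has \emph{type I} if $\Psi_0$ vanishes identically on $H_i$, and \emph{type II} otherwise.
For a line of type I, differentiation in $h$ will produce a point of the line. For a line of type II, differentiation in $Q$ will produce its direction.
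The next lemma shows that one point is enough to recover a line.

\begin{lemma}\label{lem:point}
Let $q_i\in L_i$ be real points, where $i$ runs over some of the indices.
There is a polynomial map $\omega\colon\C^n\to W_\C$ of degree at most $2D-1$ such that each $\omega(q_i)$ is a nonzero multiple of $w_i$.
\end{lemma}

\begin{proof}
Put $\iota_qu=(u,q\wedge u)$, so that $\iota_{q_i}u_i=w_i$.
Let $J_q$ be the linear map on $\mathcal S$ with $J_q(uu^T)=\iota_qu\otimes\iota_qu$. Its entries have degree at most $2$ in $q$.
Since $F(\iota_qu,\iota_qu')=-(u\wedge u')^2$, we have
\begin{equation}\label{eq:lorentz}
\mathcal F(J_qZ,J_qZ)=\tr(Z^2)-(\tr Z)^2 .
\end{equation}
Suppose that $Z\in\mathcal S$ has trace zero and $J_{q_i}Z\in U$. Then \eqref{eq:lorentz} gives $\tr(Z^2)=0$, so $Z=0$.
Hence the space $\{Z\in\mathcal S:J_{q_i}Z\in U\}$ has dimension at most one. It contains $Z_i$, so it equals $\R Z_i$.

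Choose $D-1$ generic linear forms vanishing on $U$, and compose them with $J_q$.
The resulting $(D-1)\times D$ matrix has kernel $\R Z_i$ at each $q=q_i$.
Its signed maximal minors define a polynomial map $Z(q)$, of degree at most $2D-2$, such that $Z(q_i)$ is a nonzero multiple of $Z_i$.
Take a vector $g$ orthogonal to no $u_i$, and put $\omega(q)=\iota_q(Z(q)g)$.
\end{proof}

\begin{proposition}\label{prop:I}
With at most $D^2$ exceptions, the points $[w_i]$ of type I lie on irreducible varieties of dimension at most $1$ and total degree at most $2D^3$.
\end{proposition}

\begin{proof}
Let $\psi$ be the squarefree part of $\Psi_0$.
It is a real form of degree at most $D$, and it vanishes on $H_i$ for each line of type I.
Since $\psi(h^\circ)\ne0$, every irreducible factor of $\psi$ involves $\tau$.
Thus $\psi$ and $\psi_\tau=\partial\psi/\partial\tau$ have no common factor.

Choose a generic $3$-dimensional subspace $\mathcal H\subset\C^{n+1}$ defined over $\R$.
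It meets each $H_i$ in the span of a real vector $h_i$.
The points $[h_i]$ are distinct, because $H_i\cap H_j$ has codimension at least $3$ for $i\ne j$.
Those of type I lie on the plane curve $\Gamma=\{\psi=0\}\subset\PP(\mathcal H)$, which has no component in common with $\{\psi_\tau=0\}$.
By B\'ezout's theorem, at most $D^2$ of them satisfy $\psi_\tau(h_i)=0$. These are the exceptions.

For any other line of type I, the differential of $\psi$ at $h_i$ vanishes on $H_i$. Therefore
\[
\big(\nabla_e\psi(h_i),\psi_\tau(h_i)\big)=\lambda(u_i,0)+\mu(p_i,-1)
\]
with $\lambda,\mu\in\R$ and $\mu\ne0$.
It follows that $q_i=-\nabla_e\psi(h_i)/\psi_\tau(h_i)$ is a real point of $L_i$.
Take $\omega$ from \Cref{lem:point}. The map
\[
h\longmapsto \psi_\tau(h)^{2D-1}\,\omega\big(-\nabla_e\psi(h)/\psi_\tau(h)\big)
\]
is given by forms of degree at most $2D^2$, and it sends $h_i$ to a nonzero multiple of $w_i$.
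Now apply (G3) to each component of $\Gamma$ on which this map is not identically zero.
\end{proof}

\begin{proposition}\label{prop:II}
With at most $n^2$ exceptions, the points $[w_i]$ of type II lie on one irreducible variety of dimension at most $4$ and degree at most $864\,n^2D^2$.
\end{proposition}

\begin{proof}
Write the second component of $M(h,Q)(Z,p)$ as $A(Q)Z+B(Q)p$.
The $n\times n$ matrix $B(Q)$ depends only on $G$, and $B(Q^\circ)=I$.
Hence $\Delta=\det B$ is a nonzero form of degree $n$ in $G$.
Call $L_i$ exceptional if $\Delta$ vanishes on $\Lambda_i$.
The image of $\Lambda_i$ under $Q\mapsto G$ is the hyperplane $\langle u_i,Gu_i\rangle=0$, so in that case the linear form $\langle u_i,Gu_i\rangle$ divides $\Delta$.
This happens for at most $n$ directions, and thus for at most $n^2$ lines.
From now on, $i$ runs over the non-exceptional lines of type II.

Choose a generic $3$-dimensional subspace $\mathcal H\subset\C^{n+1}$.
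It meets each $H_i$ in the span of a vector $h_i$ with $\Psi_0(h_i)\ne0$.
The polynomial $\psi_i=\Psi(h_i,\cdot)$ is then nonzero, and it vanishes on $\Lambda_i$ by \Cref{lem:Psi}.
For each $i$, take linear coordinates $(y,z)$ on the space of matrices $Q$, with $z\in\C^2$ and $\Lambda_i=\{z=0\}$.
Let $\psi_i^*(y,z)$ be the part of $\psi_i$ of lowest degree in $z$, and let $k_i\ge1$ be that degree.

Next choose a generic $3$-dimensional space $\mathcal Q$ of matrices.
It meets each $\Lambda_i$ in the span of a matrix $Q_i=(y_i,0)$ such that $\Delta(Q_i)\ne0$ and $\psi_i^*(y_i,\cdot)\not\equiv0$.
Since $z$ maps $\mathcal Q$ onto $\C^2$, there is $Q_i'=(y_i',z_i')\in\mathcal Q$ with $\psi_i^*(y_i,z_i')\ne0$.

At $Q_i+tQ_i'$, the $y$-derivatives of $\psi_i$ are $O(t^{k_i})$, and its $z$-gradient is
\[
t^{k_i-1}\nabla_z\psi_i^*(y_i,z_i')+O(t^{k_i}).
\]
The leading coefficient is nonzero by Euler's identity.
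So, as $t\to0$, the rescaled differential $t^{1-k_i}d\psi_i$ tends to a nonzero linear form that vanishes on $\Lambda_i$.
Such a form factors through $Q\mapsto Qu_i$.
In terms of the matrix $\nabla_Q\Psi$ of all partial derivatives in $Q$, this says that
\[
t^{1-k_i}\,\nabla_Q\Psi(h_i,Q_i+tQ_i')\longrightarrow a_iu_i^T\qquad\text{for some nonzero }a_i\in\C^{n+1}.
\]

Pick $f\in\C^{n+1}$ with $\lambda_i:=\langle f,a_i\rangle\ne0$ for all $i$, and define polynomial maps of $(h,Q)$ by
\[
v=(\nabla_Q\Psi)^Tf,\qquad P=-\adj(B)\,A\,(vv^T),\qquad \Theta=\big(\Delta\langle v,v\rangle v,\ P\wedge v\big).
\]
Their bidegrees are $(D,n-1)$, $(2D,3n-2)$, and $(3D,4n-3)$.
By \Cref{lem:Psi}, we have $A(Q_i)Z_i+B(Q_i)p_i=0$, and so $-\adj(B(Q_i))A(Q_i)Z_i=\Delta(Q_i)p_i$.
Consequently
\[
t^{3-3k_i}\,\Theta(h_i,Q_i+tQ_i')\longrightarrow\lambda_i^3\Delta(Q_i)\,w_i\ne0 .
\]
Thus every $[w_i]$ under consideration lies in the closure of the image of the rational map $\Theta$ on $\PP(\mathcal H)\times\PP(\mathcal Q)\cong\PP^2\times\PP^2$.
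By (G3), this closure has degree at most $6(3D)^2(4n)^2=864\,n^2D^2$.
\end{proof}

\Cref{prop:I,prop:II} together prove \Cref{cover}.

\section{Concluding remarks}

We have shown that $3n-9\le\Ch(n)\le 3500(n+1)^6$, so $\Ch(n)$ grows polynomially.
We have not determined the order of growth.
Comparing the number of parameters with the number of equations, as in \cite{SZ}, suggests a value near $(2+\sqrt3)n$, and we expect that $\Ch(n)=O(n)$.

A quadratic bound is a natural next goal.
By \Cref{lem:T}, the tensors $w_i\otimes u_i$ span a space of dimension at most $n(n+3)/2$.
If they were always linearly independent, it would follow that $\Ch(n)\le n(n+3)/2$, which for $n=3$ is H\"ofer's bound of nine. We could not prove this independence.

Any bound below quadratic would have to distinguish exact solutions from arbitrarily good approximate ones.
To see this, take equiangular lines in $\R^{n-1}$ with common angle $\vartheta$, and let $x_i=v_i$ be a vector of length $1/\sin\vartheta$ on the $i$th line.
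Then $\dist(x_i,x_j+\R v_j)=1$ for $i\ne j$.
The proof of \Cref{lem:lift} turns these into lines in $\R^n$ whose pairwise distances are as close to $1$ as we wish.
By de Caen's construction \cite{deCaen}, there can be $\frac29n^2$ such lines for infinitely many $n$.

\appendix

\section{Proof of \texorpdfstring{\Cref{radii}}{Theorem 4}}\label{app:radii}

Suppose now that $\dist(L_i,L_j)=r_i+r_j$ for $i\ne j$, where all $r_i>0$.
Replace $W$ by $W\oplus\R^n$ and $w_i$ by $(u_i,m_i,r_iu_i)$. For $w=(u,m,s)$ and $w'=(u',m',s')$, put
\[
F(w,w')=(m\wedge u'+m'\wedge u)^2-(s\wedge u'+u\wedge s')^2 .
\]
Then \eqref{eq:F} still holds, and we define $\mathcal F$, $U$, and $V$ as before.
The proof of \Cref{main} changes in four places.

\medskip
\noindent\textbf{Step 1: counting on a variety.}
The quadratic equations $u\wedge s=0$ hold at every $w_i$, and hence on $V$.
So $s=ru$ for a regular function $r$ on the part of $V$ where $u\ne0$, and there
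\[
0=F(w,\bar w)=\|m\wedge\bar u+\bar m\wedge u\|^2+(r+\bar r)^2\|u\wedge\bar u\|^2 .
\]
Let $X\subseteq V$ be irreducible and contain $[w_i]$.
On a Euclidean neighborhood of $[w_i]$ in $X$ we have $\operatorname{Re}r>0$, so the quotients in \Cref{lem:parallel} are real there.
The open mapping theorem, applied at a smooth point of this neighborhood, shows that they are constant.
Thus \Cref{lem:parallel} remains true.

For $\ell$ parallel cylinders, the matrix with entries $\|p_i-p_j\|^2-(r_i+r_j)^2$ is diagonal and invertible.
Its columns are linear combinations of the columns of the matrix with rows $(1,p_i,r_i,\|p_i\|^2-r_i^2)$.
Hence $\ell\le n+2$, and the corresponding $w_i$ span a space of dimension at least $\ell-1$.
The proof of \Cref{count} now gives the bound $2^{k+1}d$.

\medskip
\noindent\textbf{Step 2: the determinant.}
In the proof of \Cref{lem:identity}, the term $\|u_i\wedge u_j\|^2$ is now multiplied by $r_i^2+2r_ir_j+r_j^2$. Only the middle summand survives the summation.
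So $\sum c_iZ_i=0$ implies
\[
\Big\|\sum c_i\,m_i\otimes u_i\Big\|^2+\Big\|\sum c_ir_iZ_i\Big\|^2=\Big\|\sum c_ip_i\Big\|^2+\Big(\sum c_ir_i\Big)^2 .
\]
As in \Cref{lem:T}, we obtain linear maps $T$ and $T'$ on $\mathcal S\oplus\R^n\oplus\R$ that send $(Z_i,p_i,r_i)$ to $m_i\otimes u_i$ and $r_iZ_i$, and that satisfy $\kappa_IT(Z,p,r)=p$ and $\tr T'(Z,p,r)=r$.

Enlarge $Q$ to a $(3n+1)\times n$ matrix $(G,b,S,S')$, where $S$ and $S'$ are square, and put $Q^\circ=(I,0,0,I)$.
Give $M$ the additional row
\[
\tr\big(S'\,T'(Z,p,r)\big)-\tr(SZ),
\]
and add the equation $\langle u_i,r_iS'u_i-Su_i\rangle=0$ to the definition of $\Lambda_i$.
Now $\Lambda_i$ is defined by three independent linear conditions on $Qu_i$.
\Cref{lem:Psi} holds with bidegree $(D,n+1)$ and kernel vector $(Z_i,p_i,r_i)$.
The two types are defined as before.

\medskip
\noindent\textbf{Step 3: type I.}
In \Cref{lem:point}, use $\iota_{q,r}u=(u,q\wedge u,ru)$.
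This multiplies the right-hand side of \eqref{eq:lorentz} by $4r^2$, which is nonzero at $r=r_i$.
We therefore get a map $\omega(q,r)$ of degree at most $2D-1$ that sends $(q_i,r_i)$ to a nonzero multiple of $w_i$.
The proof of \Cref{prop:I} then yields a map of bidegree at most $(2D^2,2D)$ on $\Gamma\times\PP^1$.
By (G3), the images of the components have dimension at most $2$ and total degree at most $8D^4$.
By Step 1, there are at most $64D^4+D^2$ cylinders of type I.

\medskip
\noindent\textbf{Step 4: type II.}
Write the last $n+1$ rows of $M$ as $A(Q)Z+B(Q)(p,r)$.
Then $\Delta=\det B$ is a nonzero form of degree $n+1$ in $(G,S')$.
The image of $\Lambda_i$ in $(G,S')$-space is again the hyperplane $\langle u_i,Gu_i\rangle=0$, so at most $(n+1)(n+2)$ cylinders are exceptional.

Follow the proof of \Cref{prop:II} with $z\in\C^3$, $\dim\mathcal Q=4$, and $a_i,f\in\C^{3n+1}$. Put
\[
(P,R)=-\adj(B)\,A\,(vv^T),\qquad \Theta=\big(\Delta\langle v,v\rangle v,\ P\wedge v,\ Rv\big).
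\]
This is a map of bidegree $(3D,4n+1)$ on $\PP^2\times\PP^3$, and the same limit shows that the closure of its image contains the remaining points $[w_i]$.
By (G3) and Step 1, there are $O(D^2n^3)=O(n^7)$ cylinders of type II.

\medskip
Adding the two counts gives $N=O(n^8)$. \qed

\section{Proof of \texorpdfstring{$\Ch(n)\ge 3n-9$}{Ch(n) >= 3n-9}}\label{app:lower}

We first reduce to a problem about points and lines in one dimension less.
For $x_i\in\R^d$ and $v_i\in\R^d\setminus\{0\}$, where $1\le i\le N$, put
\[
\Phi_{ij}=\dist(x_i,\ x_j+\R v_j)^2\qquad(i<j).
\]

\begin{lemma}\label{lem:lift}
Suppose that at some point $(x,v)$ every $\Phi_{ij}$ equals $1$ and the differentials $d\Phi_{ij}$ are linearly independent. Then $\Ch(d+1)\ge N$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $L_i=\{(x_i+sv_i,\ \varepsilon^{i-N-1}s):s\in\R\}$.
For $i<j$, substituting $r=\varepsilon^{i-N-1}s-\varepsilon^{j-N-1}t$ gives
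\[
\dist(L_i,L_j)^2=\min_{r,t\in\R}\Big(\big\|x_i-x_j-tv_j+(\varepsilon^{j-i}t+\varepsilon^{N+1-i}r)v_i\big\|^2+r^2\Big).
\]
At $\varepsilon=0$, the quadratic part in $(r,t)$ is positive definite and the minimum is $\Phi_{ij}$.
So the right-hand side is a smooth function of $(\varepsilon,x,v)$ near $\varepsilon=0$.
By the implicit function theorem, for small $\varepsilon>0$ we can perturb $(x,v)$ to make all the distances equal to $1$.
\end{proof}

\begin{proof}[Proof of \Cref{lower}]
We may assume that $k=n-3\ge1$. We apply \Cref{lem:lift} with $N=3k$ in $\R^2\oplus\R^k$.
Let $f_1,\dots,f_k$ be the standard basis of $\R^k$.

\medskip
\noindent\textbf{The configuration.}
Let $g=(9-\sqrt{33})/6$, so that $\frac13<g<1$ and $g(1+g)=4(1-g)^2$. Put
\[
\gamma=\sqrt g,\qquad \sigma=\sqrt{1-g},\qquad \xi=\frac1{\sqrt{1+g}},\qquad \delta=\sqrt{\frac{3g-1}{4g}},
\]
and $(\xi_1,\xi_2,\xi_3)=(\xi,-\xi,\xi)$. For $1\le a<b\le3$, put
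\[
s_{ab}=-\frac{\xi_b+\sigma^2\xi_a/2}{\sigma},\qquad c_{ab}=\frac{s_{ab}+\sigma\xi_b}{\gamma}.
\]
Expanding gives $s_{ab}^2-c_{ab}^2=\xi^2\big(1-\sigma^4/(4g)\big)$, and hence $c_{ab}^2+\delta^2=1-2\xi^2+s_{ab}^2$.

We claim that there are points $y_a$ and unit vectors $e_a$ in $\R^2$ such that
\[
\langle y_a-y_b,e_b\rangle=c_{ab},\qquad \|y_a-y_b\|^2=1-2\xi^2+s_{ab}^2\qquad(a<b).
\]
Take $y_1=(c_{13},\delta)$, $y_2=(c_{23},\delta)$, $y_3=0$, and $e_3=(1,0)$. This settles the pairs with $b=3$.
By the equation for $g$,
\[
\|y_1-y_2\|^2=\xi^2\,\frac{1-g}{g}=\xi^2\Big(g-1+\frac{(1+g)^2}{4(1-g)}\Big)=1-2\xi^2+s_{12}^2 .
\]
This number is at least $c_{12}^2$, so a suitable $e_2$ exists. The vector $e_1$ is arbitrary.

Order the indices $(a,\alpha)\in\{1,2,3\}\times\{1,\dots,k\}$ lexicographically, and put
\[
x_{(a,\alpha)}=y_a+\xi_af_\alpha,\qquad v_{(a,\alpha)}=\gamma e_a+\sigma f_\alpha .
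\]
The vectors $v_j$ have length $1$, so $\Phi_{ij}=\|x_i-x_j\|^2-t_{ij}^2$, where $t_{ij}=\langle x_i-x_j,v_j\rangle$.
For $i=(a,\alpha)<j=(b,\beta)$ there are three cases:
\[
\begin{array}{l|l|l}
&t_{ij}&\|x_i-x_j\|^2\\ \hline
a<b,\ \alpha\ne\beta& s_{ab}&1+s_{ab}^2\\
a<b,\ \alpha=\beta& s_{ab}+\sigma\xi_a&1+s_{ab}^2-2\xi_a\xi_b\\
a=b,\ \alpha<\beta& s_{aa}:=-\sigma\xi_a&2\xi^2
\end{array}
\]
In each case $\Phi_{ij}=1$.

\medskip
\noindent\textbf{Independence of the differentials.}
Put $\nu_{ij}=x_i-x_j-t_{ij}v_j$, a unit vector. Then
\[
d\Phi_{ij}=2\langle\nu_{ij},\ dx_i-dx_j-t_{ij}\,dv_j\rangle .
\]
A relation $\sum\rho_{ij}\,d\Phi_{ij}=0$ therefore gives, for every $j$,
\begin{equation}\label{eq:stress}
\sum_{i<j}\rho_{ij}t_{ij}\nu_{ij}=0,\qquad \sum_{i<j}\rho_{ij}\nu_{ij}=\sum_{l>j}\rho_{jl}\nu_{jl}.
\end{equation}
For $i=(a,\alpha)$ and $j=(b,\beta)$ with $\alpha\ne\beta$, the $\R^k$-component of $\nu_{ij}$ is $\xi_af_\alpha-z_{ab}f_\beta$.
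Here $z_{ab}=-\sigma^2\xi_a/2$ for $a<b$, and $z_{aa}=g\xi_a$.
All the numbers $s_{ab}$ and $z_{ab}$ are nonzero, and $s_{13}\ne s_{23}$.

Fix $\alpha<\beta$.
Write $\eta_{ab}$ for the coefficient $\rho$ of the pair $(a,\alpha)<(b,\beta)$, where $a\le b$.
Write $\eta'_{ab}$ for that of the pair $(a,\beta)<(b,\alpha)$, where $a<b$.
The $f_\alpha$-coordinates of \eqref{eq:stress} at $j=(b,\beta)$ and the $f_\beta$-coordinates at $j=(b,\alpha)$ read
\begin{align*}
(\mathrm A_b)\quad&\sum_{a\le b}\eta_{ab}s_{ab}\xi_a=0,&
(\mathrm B_b)\quad&\sum_{a\le b}\eta_{ab}\xi_a+\sum_{c>b}\eta'_{bc}z_{bc}=0,\\
(\mathrm C_b)\quad&\sum_{a<b}\eta'_{ab}s_{ab}\xi_a=0,&
(\mathrm D_b)\quad&\sum_{a<b}\eta'_{ab}\xi_a+\sum_{c\ge b}\eta_{bc}z_{bc}=0 .
\end{align*}
Equations $\mathrm A_1,\mathrm C_2,\mathrm B_1,\mathrm C_3,\mathrm D_3$ show in turn that $\eta_{11},\eta'_{12},\eta'_{13},\eta'_{23},\eta_{33}$ vanish.
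Then $\mathrm A_3$ and $\mathrm B_3$ give $\eta_{13}=\eta_{23}=0$, because $s_{13}\ne s_{23}$.
Finally, $\mathrm D_1$ and $\mathrm A_2$ give $\eta_{12}=\eta_{22}=0$.

For each $\alpha$, only the three coefficients of pairs among $(1,\alpha)$, $(2,\alpha)$, $(3,\alpha)$ remain.
At $j=(3,\alpha)$, the two values $t_{ij}=-\xi/\sigma\pm\sigma\xi/2$ are different, so \eqref{eq:stress} forces both coefficients involving $j$ to vanish.
Then \eqref{eq:stress} at $j=(1,\alpha)$ forces the last one to vanish.

The differentials are therefore independent, and \Cref{lem:lift} gives $\Ch(n)\ge3k=3n-9$.
\end{proof}

\end{document}
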